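\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Mod}{\mathrm{Mod}(S)}

\title[Axes for Thurston's asymmetric metric]
{A short variational proof that pseudo-Anosov maps have axes for Thurston's
asymmetric metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a pseudo-Anosov mapping class translates a geodesic
of Thurston's asymmetric metric by the logarithm of its dilatation, on any
surface of finite type. We differentiate the displacement function at a minimum.
The first-order condition says that a measured lamination and its image under the
mapping class are proportional, and the axis is obtained at once. The same
argument gives an axis for every mapping class whose translation distance is
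positive and attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $S$ is a connected oriented surface of genus $g$ with $n$ punctures,
where $N=3g-3+n\geq 1$. We write $\T$ for the Teichm\"uller space of complete
finite-area hyperbolic structures on $S$, and $\Mod$ for the mapping class group.
A \emph{curve} is an isotopy class of essential simple closed curves, and
$\ell_X$ is geodesic length on $X\in\T$. Thurston's asymmetric metric
\cite{Thurston} is
\[
d_L(X,Y)=\log\sup_{\gamma}\frac{\ell_Y(\gamma)}{\ell_X(\gamma)},
\]
where $\gamma$ runs over all curves. It induces the usual topology and its closed
balls are compact \cite{PT}. A \emph{geodesic} is a path $r$ such that
$d_L(r(s),r(t))=t-s$ whenever $s\leq t$. There is a geodesic from any point to any
other \cite[Theorem 8.5]{Thurston}, but it need not be unique.

The action of $\Mod$ on $\T$ is isometric and properly discontinuous. The
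\emph{translation distance} of $\varphi\in\Mod$ is
\[
a(\varphi)=\inf_{X\in\T}d_L(X,\varphi X).
\]
Let $b(\varphi)$ be the analogous infimum for the Teichm\"uller metric $d_T$,
which is half the logarithm of the least quasiconformal dilatation. Bers
\cite{Bers} sorted mapping classes by the behavior of $b$, and showed that
$b(\varphi)=\log K$ if $\varphi$ is pseudo-Anosov with dilatation $K$. Liu,
Papadopoulos, Su and Th\'eret \cite{LPST} took up the same problem for $d_L$,
with the following terminology.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & infimum attained & infimum not attained\\
\hline
$a(\varphi)=0$ & elliptic & parabolic\\
\hline
$a(\varphi)>0$ & hyperbolic & pseudo-hyperbolic\\
\hline
\end{tabular}
\end{center}

An \emph{axis} of $\varphi$ is a geodesic $r:\mathbb{R}\to\T$ such that
$\varphi\, r(t)=r(t+\tau)$ for all $t$ and some $\tau>0$. Our purpose is to give a
short proof of the main result of \cite{LPST} (Theorems 1.3 and 1.4 there; we use
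the numbering of the arXiv version).

\begin{theorem}\label{thm:pa}
Let $\varphi$ be pseudo-Anosov with dilatation $K$. Then:
\begin{enumerate}
\item $\varphi$ has an axis, and so leaves a $d_L$-geodesic invariant;
\item $a(\varphi)=a(\varphi^{-1})=b(\varphi)=\log K$;
\item for some $m\geq1$, the class $\varphi^m$ leaves a stretch line invariant.
\end{enumerate}
\end{theorem}

The new step is the following statement, which holds for all mapping classes.

\begin{theorem}\label{thm:eigen}
If $\varphi$ is hyperbolic, then there is a nonzero measured lamination $\lambda$
such that $\varphi^{-1}\lambda=e^{a(\varphi)}\lambda$.
\end{theorem}

We also prove the remaining three theorems of the classification
\cite[Theorems 1.5--1.7]{LPST}, the second of them together with its converse.

\begin{theorem}\label{thm:irr}
An irreducible mapping class is elliptic or hyperbolic.
\end{theorem}

\begin{theorem}\label{thm:axis}
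A mapping class $\varphi$ is hyperbolic if and only if it has an axis. In that
case, $a(\varphi)$ is attained exactly at the points that lie on an axis.
\end{theorem}

\begin{theorem}\label{thm:par}
A mapping class is parabolic if and only if it has infinite order, is reducible,
and has no pseudo-Anosov component.
\end{theorem}

Since $d_L$ is asymmetric, the sign of $\tau$ matters in Theorem \ref{thm:axis}.
Translation in the forward direction is also what the proof of
\cite[Theorem 1.6]{LPST} assumes of an invariant geodesic. The converse direction
answers the first part of Question 1.8(3) of that paper.

Let us compare with earlier work. The difficulty in Theorem \ref{thm:pa} is the
inequality $a(\varphi)\leq\log K$. The strategy of \cite{LPST} is to find a
stretch line invariant under a power of $\varphi$ and then to descend to
$\varphi$, using length estimates along the line. Papadopoulos and Su
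\cite[\S1]{PS} later reported a gap: the argument gives the translation distance
only for a power of $\varphi$. They left the value of $a(\varphi)$ open.

The later approaches known to us use geodesics adapted to the symmetries of
$\varphi$. For closed surfaces, parts (1) and (2) can be deduced from the
shear-shape coordinates of Calderon and Farre, together with their Lipschitz maps
between surfaces made of regular ideal polygons
\cite[Theorems B and D, Proposition 15.12]{CF}. Horbez and Tao \cite{HT} have
announced a proof of the Nielsen--Thurston classification by Bers' method applied
to $d_L$. It also involves regular polygons, and it produces extremal Lipschitz
representatives of pseudo-Anosov classes. We know their work only from lecture
abstracts and notes, and we claim no priority for statements it may contain. Pan
and Wolf \cite{PW} select canonical $d_L$-geodesics by means of harmonic maps.

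Here we construct no special surface, Lipschitz map or geodesic. We take any
point of least displacement and differentiate there. \emph{Every} geodesic
segment from that point to its image then extends to an axis, so the
non-uniqueness of geodesics causes no trouble. The proof of Theorem
\ref{thm:eigen} uses three classical facts about length functions (Theorems
\ref{thm:smooth}--\ref{thm:disjoint}), none of which involves a mapping class.
Shear coordinates enter only in part (3), where they define stretch lines.
Thurston's boundary and unique ergodicity are not used at all.

The idea of minimizing displacement is Bers'. It was carried over to the
Weil--Petersson metric in \cite{DW} and to the Lipschitz metric on Outer space in
\cite{Bestvina}. The way we differentiate a maximum is standard in optimization
\cite{Danskin}. The proofs of Theorems \ref{thm:irr} and \ref{thm:par}, of
Theorem \ref{thm:pa}(3), and of the ``if'' part of Theorem \ref{thm:axis} follow
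\cite{Bers,LPST,PS}; we include them so that no result of \cite{LPST} is assumed.

\section{Irreducible maps}

Recall that $\varphi$ is \emph{reducible} if it preserves a nonempty set of
pairwise disjoint curves. We need two standard facts \cite{FM}. By the collar
lemma, there is $\delta>0$ such that distinct curves of length less than $\delta$
on a hyperbolic surface are disjoint. By Mumford's theorem, the surfaces with no
curve shorter than a given $\epsilon>0$ form a compact subset of moduli space.

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Choose $X_k$ with $d_L(X_k,\varphi X_k)\to a(\varphi)$, and let $\log A$ be an
upper bound for these distances. For every curve $\gamma$,
\[
\ell_{X_k}(\varphi^{-1}\gamma)=\ell_{\varphi X_k}(\gamma)\leq A\,\ell_{X_k}(\gamma).
\]
Suppose that $\ell_{X_k}(\gamma)<\delta A^{-N}$. Then the $N+1$ curves
$\gamma,\varphi^{-1}\gamma,\dots,\varphi^{-N}\gamma$ are shorter than $\delta$, so
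any two are disjoint or equal. As $S$ carries at most $N$ distinct disjoint
curves, two of them are equal. They therefore make up the whole orbit of $\gamma$,
contradicting irreducibility.

So Mumford's theorem applies. After passing to a subsequence, there are
$\psi_k\in\Mod$ such that $Y_k=\psi_kX_k$ converges to some $Y\in\T$. The
conjugates $\varphi_k=\psi_k\varphi\psi_k^{-1}$ satisfy
\[
d_L(Y,\varphi_kY)\leq d_L(Y,Y_k)+d_L(X_k,\varphi X_k)+d_L(Y_k,Y),
\]
and the right side tends to $a(\varphi)$. By proper discontinuity, some
$\varphi_j$ occurs infinitely often in the sequence $(\varphi_k)$. Then
$d_L(Y,\varphi_jY)\leq a(\varphi)$, so $a(\varphi)$ is attained at $\psi_j^{-1}Y$.
\end{proof}

\section{Laminations, length functions and stretch lines}

Let $\ML$ be the space of nonzero compactly supported measured geodesic
laminations on $S$. Length extends continuously to $\ML$ and satisfies
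$\ell_{\varphi X}(\lambda)=\ell_X(\varphi^{-1}\lambda)$. On the cone of transverse
measures supported in a fixed geodesic lamination, length is linear in the
measure. The set $\{\lambda\in\ML:\ell_X(\lambda)=1\}$ is compact, and
\begin{equation}\label{eq:max}
e^{d_L(X,Y)}=\max_{\lambda\in\ML}\frac{\ell_Y(\lambda)}{\ell_X(\lambda)}.
\end{equation}
We write $\ell(\lambda)$ for the function $X\mapsto\ell_X(\lambda)$ on $\T$.

\begin{theorem}[Kerckhoff {\cite[\S2]{Kerckhoff}}]\label{thm:smooth}
Each function $\ell(\lambda)$ is smooth. Its value and its differential at $X$
depend continuously on the pair $(X,\lambda)$.
\end{theorem}

This holds with or without cusps. Indeed, the complex lengths of weighted curves
are holomorphic functions with positive real part on quasi-Fuchsian space, so
convergence of lengths on $\T$ forces locally uniform convergence of their
derivatives.

\begin{theorem}[Thurston {\cite[Theorem 5.1]{Thurston}}]\label{thm:inj}
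For each $X\in\T$, the differential of $\log\ell(\lambda)$ at $X$ determines the
projective class of $\lambda\in\ML$.
\end{theorem}

\begin{theorem}[Thurston {\cite[Theorems 8.1 and 8.2]{Thurston}}]\label{thm:disjoint}
If $X\neq Y$, then there is a geodesic lamination that contains the support of
every $\lambda$ attaining the maximum in \eqref{eq:max}.
\end{theorem}

See \cite{HOP} for a recent account of the last two theorems.

The rest of this section is needed only for Theorem \ref{thm:pa}(3). A geodesic
lamination $\mu$ is \emph{complete} if it cuts $S$ into ideal triangles. We call
$\lambda\in\ML$ \emph{totally transverse} to $\mu$ if every half-leaf of $\lambda$
crosses $\mu$ infinitely often, and every half-leaf of $\mu$ that does not tend to
a cusp crosses $\lambda$ infinitely often. For $X\in\T$, the horocyclic arcs in
the spikes of the triangles define a measured foliation, whose transverse measure
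is length along $\mu$. Let $\Phi_\mu(X)$ be the corresponding measured lamination.
The construction involves no choices, so
\begin{equation}\label{eq:natural}
\Phi_{\varphi\mu}(\varphi X)=\varphi\,\Phi_\mu(X).
\end{equation}

\begin{theorem}[Thurston {\cite[\S9]{Thurston}}]\label{thm:coord}
Let $\mu$ be complete and contain the support of an element of $\ML$. Then
$\Phi_\mu$ is a bijection from $\T$ onto the set of elements of $\ML$ that are
totally transverse to $\mu$.
\end{theorem}

The \emph{stretch lines} directed by $\mu$ are, by definition, the paths
$t\mapsto\Phi_\mu^{-1}(e^t\lambda)$.

\section{Hyperbolic maps}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Let $a(\varphi)$ be attained at $X$, and put $L=e^{a(\varphi)}>1$. For $\lambda$
in the compact set $P=\{\lambda\in\ML:\ell_X(\lambda)=1\}$, define a function on
$\T$ by
\[
h_\lambda(Y)=\ell_Y(\varphi^{-1}\lambda)-L\,\ell_Y(\lambda)
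            =\ell_{\varphi Y}(\lambda)-L\,\ell_Y(\lambda).
\]
By \eqref{eq:max} and the choice of $X$:
\begin{enumerate}
\item[(i)] $h_\lambda(X)\leq0$ for every $\lambda\in P$;
\item[(ii)] for every $Y\in\T$, there is $\lambda\in P$ with $h_\lambda(Y)\geq0$.
\end{enumerate}
The set $M=\{\lambda\in P:h_\lambda(X)=0\}$ is nonempty and compact. Its elements
attain the maximum in \eqref{eq:max} for the pair $(X,\varphi X)$, so by Theorem
\ref{thm:disjoint} they are transverse measures on a single lamination. Both
$\ell_X(\lambda)$ and $h_\lambda$ are linear in such a measure. Hence $M$ is
convex, and
\[
C=\{d_Xh_\lambda:\lambda\in M\}\subset T_X^*\T
\]
is convex. By Theorem \ref{thm:smooth}, $C$ is also compact.

We claim that $0\in C$. If not, there is a tangent vector $v$ at $X$ such that
$d_Xh_\lambda(v)<0$ for all $\lambda\in M$. Let $X_t$ be a smooth path with
$X_0=X$ and $\dot X_0=v$. By (ii), there are $\lambda_k\in P$ with
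$h_{\lambda_k}(X_{1/k})\geq0$. By (i) and the mean value theorem, there are
$t_k\in(0,1/k)$ with $dh_{\lambda_k}(\dot X_{t_k})\geq0$. Pass to a subsequence
along which $\lambda_k\to\lambda\in P$. Theorem \ref{thm:smooth} gives
\[
h_\lambda(X)\geq0\qquad\text{and}\qquad d_Xh_\lambda(v)\geq0.
\]
The first inequality and (i) put $\lambda$ in $M$. The second then contradicts the
choice of $v$, and the claim follows.

Thus, for some $\lambda\in M$, both $h_\lambda$ and its differential vanish at
$X$. In other words, $\ell(\varphi^{-1}\lambda)$ and $\ell(L\lambda)$ have the same
value and the same differential at $X$. By Theorem \ref{thm:inj}, the laminations
$\varphi^{-1}\lambda$ and $L\lambda$ are proportional. They have the same length on
$X$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axis}]
Suppose that $a=a(\varphi)>0$ is attained at $X$, and let $\lambda$ be given by
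Theorem \ref{thm:eigen}. Take any geodesic $r:[0,a]\to\T$ from $X$ to $\varphi X$,
and extend it to $\mathbb{R}$ by the rule $r(t+a)=\varphi\,r(t)$. For $s\leq t$,
formula \eqref{eq:max} and the triangle inequality give
\begin{equation}\label{eq:squeeze}
\log\frac{\ell_{r(t)}(\lambda)}{\ell_{r(s)}(\lambda)}\leq d_L(r(s),r(t))\leq t-s.
\end{equation}
So the function $t\mapsto\log\ell_{r(t)}(\lambda)-t$ is nonincreasing. It has
period $a$, because $\varphi^{-1}\lambda=e^a\lambda$. Hence it is constant, both
inequalities in \eqref{eq:squeeze} are equalities, and $r$ is an axis through $X$.

Conversely, let $X$ lie on an axis that $\varphi$ translates by $\tau>0$. For all
$Y\in\T$ and $k\geq1$,
\[
k\tau=d_L(X,\varphi^kX)\leq d_L(X,Y)+k\,d_L(Y,\varphi Y)+d_L(Y,X).
\]
Dividing by $k$ and letting $k\to\infty$, we get $\tau\leq d_L(Y,\varphi Y)$. Thus
$a(\varphi)=\tau=d_L(X,\varphi X)$.
\end{proof}

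\section{Pseudo-Anosov maps}

We recall the standard properties of a pseudo-Anosov class $\varphi$ with
dilatation $K>1$; see \cite{CB,FLP}. It is irreducible, and there are
$\lambda_1,\lambda_2\in\ML$ with
\[
\varphi\lambda_1=K^{-1}\lambda_1,\qquad\varphi\lambda_2=K\lambda_2,
\]
such that $i(\lambda,\lambda_1)+i(\lambda,\lambda_2)>0$ for all $\lambda\in\ML$.
Here $i$ is the intersection number. Every half-leaf of $\lambda_j$ is dense in
$\lambda_j$, and $\lambda_j$ cuts $S$ into finitely many ideal polygons, each with
at most one puncture.

\begin{proof}[Proof of Theorem \ref{thm:pa}]
(1) We have $\ell_{\varphi X}(\lambda_1)=K\ell_X(\lambda_1)$ for every $X$, so
$a(\varphi)\geq\log K>0$. By Theorem \ref{thm:irr}, $\varphi$ is hyperbolic. By
Theorem \ref{thm:axis}, it has an axis.

(2) Put $L=e^{a(\varphi)}$, and let $\lambda$ be given by Theorem \ref{thm:eigen}.
Then
\[
L\,i(\lambda,\lambda_j)=i(\varphi^{-1}\lambda,\lambda_j)=i(\lambda,\varphi\lambda_j)
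\qquad(j=1,2).
\]
One of the numbers $i(\lambda,\lambda_j)$ is nonzero, so $L$ equals $K^{-1}$ or
$K$. Since $L>1$, we get $a(\varphi)=\log K$. The class $\varphi^{-1}$ is
pseudo-Anosov with the same dilatation, so $a(\varphi^{-1})=\log K$ as well. This
is Bers' value of $b(\varphi)$.

(3) Extend $\lambda_1$ to a complete lamination $\mu$ as follows. Triangulate each
unpunctured polygon by diagonals, and in each punctured polygon join the puncture
to all the ideal vertices. There are finitely many such extensions and $\varphi$
permutes them, so $\varphi^m\mu=\mu$ for some $m\geq1$.

The laminations $\lambda_1$ and $\lambda_2$ cross, and their half-leaves are dense
in them. So every half-leaf of one crosses the other infinitely often. A half-leaf
of $\mu$ that does not tend to a cusp lies in $\lambda_1$ or is asymptotic to a
half-leaf of $\lambda_1$, so it too crosses $\lambda_2$ infinitely often. Hence
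$\lambda_2$ is totally transverse to $\mu$, and Theorem \ref{thm:coord} provides
the stretch line $r(t)=\Phi_\mu^{-1}(e^t\lambda_2)$. By \eqref{eq:natural},
\[
\Phi_\mu(\varphi^m r(t))=\varphi^m(e^t\lambda_2)=K^me^t\lambda_2 .
\]
That is, $\varphi^m r(t)=r(t+m\log K)$.
\end{proof}

\section{Reducible maps}

\begin{proof}[Proof of Theorem \ref{thm:par}]
Suppose that the Nielsen--Thurston decomposition of $\varphi$ has a pseudo-Anosov
component, possibly $S$ itself. That component contains some $\lambda\in\ML$ with
$\varphi^{-m}\lambda=K\lambda$, where $m\geq1$ and $K>1$. For every $X$,
\[
m\,d_L(X,\varphi X)\geq d_L(X,\varphi^mX)\geq\log K,
\]
so $a(\varphi)>0$. If there is no such component, then $b(\varphi)=0$ by
\cite{Bers}, and Wolpert's inequality $d_L\leq2d_T$ \cite{Wolpert} gives
$a(\varphi)=0$.

In the second case, the infimum is attained exactly when $\varphi$ has a fixed
point in $\T$. By proper discontinuity and Nielsen's theorem \cite{FM}, this
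happens exactly when $\varphi$ has finite order. Finally, a class of infinite
order that is not pseudo-Anosov is reducible.
\end{proof}

We do not address which reducible classes are hyperbolic; for examples see
\cite[\S6]{LPST}. Theorems \ref{thm:eigen} and \ref{thm:axis} apply to all those
that are.

\end{document}
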